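\documentclass{amsart}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\G}{\Gamma}
\newcommand{\U}{{\mathcal U}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\hh}{{\mathcal H}}
\newcommand{\EL}{\mathrm{EL}}
\newcommand{\dist}{\mathrm{dist}}
\begin{document}
\title[No separable universal $\mathrm{II}_1$-factor]
{An elementary proof that no separable $\mathrm{II}_1$-factor is universal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Ozawa proved that only countably many simple quotients of a group with
property $\mathrm{(T)}$ embed into the unitary group of a given separable
$\mathrm{II}_1$-factor. Using groups of Gromov and Olshanskii, he concluded
that no separable $\mathrm{II}_1$-factor is universal. We prove both results
from first principles. Lattices, hyperbolic groups and small cancellation
theory are replaced by six explicit $3\times3$ matrices, and property
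$\mathrm{(T)}$ is checked by a short computation with six projections.
\end{abstract}
\maketitle

\section{Results}
A discrete group $\G$ has Kazhdan's property $\mathrm{(T)}$ if there are a
finite set $E\subset\G$ and a constant $C>0$ such that
\begin{equation}\label{T}
\dist(\xi,\hh^\G)\le C\max_{s\in E}\|\pi(s)\xi-\xi\|
\end{equation}
for every unitary representation $(\pi,\hh)$ of $\G$ and every $\xi\in\hh$.
Here $\hh^\G$ is the space of invariant vectors. (This is the usual definition
by a Kazhdan pair, applied to the orthogonal complement of $\hh^\G$.)
An infinite group is ICC if $\{1\}$ is its only finite conjugacy class.
A $\mathrm{II}_1$-factor $M$ with trace $\tau$ is separable if its completion
$L^2(M)$ in the norm $\|a\|_2=\tau(a^*a)^{1/2}$ is separable. The classical
examples are the von Neumann algebras $L\G$ of countable ICC groups.

Ozawa's proof \cite{ozawa} that no separable $\mathrm{II}_1$-factor contains
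all the others needs a group with property $\mathrm{(T)}$ and uncountably many
simple ICC quotients. Nearly all of its depth lies in this input. One takes a
torsion-free cocompact lattice in $Sp(n,1)$, uses that it is hyperbolic and has
property $\mathrm{(T)}$, and modifies the small cancellation construction of
Gromov \cite{gromov} and Olshanskii \cite{olshanskii}. We use the following
group instead. For a unital ring $R$, let $e_{ij}(r)$, where $i\ne j$ and
$r\in R$, be the $3\times3$ identity matrix with $r$ inserted in position
$(i,j)$, and let $\EL_3(R)$ be the group these matrices generate.

\begin{thm}\label{grp}
Let $R=\F_{101}\langle x,y,z\rangle$ be the free unital associative algebra on
three generators over the field with $101$ elements. Then $\EL_3(R)$ has
property $\mathrm{(T)}$, and it has an uncountable family of pairwise
non-isomorphic simple ICC quotients.
\end{thm}

The first assertion is a special case of a theorem of Ershov and
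Jaikin-Zapirain (Theorem 1.1 in \cite{ej}). We prove it rather than quote it.
The method of almost orthogonal fixed subspaces is due to them and to Dymara and
Januszkiewicz \cite{dj} (see Theorem 1.2 and Sections 4 and 7 in \cite{ej}, and
also \cite{kassabov,cckw}). For generators of large prime order it reduces to a
few lines and needs no relative property $\mathrm{(T)}$. For the second
assertion, we never have to construct a simple group. We only write down
uncountably many proper normal subgroups, any two of which generate the whole
group, and enlarge them to maximal ones.

The next theorem contains the main theorem of \cite{ozawa} (Theorem 2 there).
It applies to the groups of Gromov and Olshanskii as well as to those of
Theorem~\ref{grp}.

\begin{thm}[Ozawa]\label{vna}
Let $\G$ be any discrete group with property $\mathrm{(T)}$, and let
$\{\G_\alpha\}_{\alpha\in I}$ be any family of pairwise non-isomorphic simple
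quotients of $\G$. If $M$ is a separable $\mathrm{II}_1$-factor, then at most
countably many $\G_\alpha$ admit a nontrivial homomorphism into the unitary
group $\U(M)$. In particular, at most countably many embed into $\U(M)$.
\end{thm}

Our proof is a shortened form of Ozawa's separability argument, which goes back
to Connes \cite{connes} and Popa \cite{popa}. The representation on $L^2(M)$ and
the use of two kernels are his. We use them to see directly that the
homomorphisms in question form a discrete subset of a separable metric space.

We call $\mathrm{II}_1$-factors $N_1$ and $N_2$ stably equivalent if each is
isomorphic to a corner of a matrix algebra over the other. As in \cite{ozawa},
the two theorems have the following consequence.

\begin{cor}[Ozawa]\label{corv}
In Theorem \ref{vna}, suppose that the groups $\G_\alpha$ are ICC. Then
$L\G_\alpha$ is stably equivalent to a subfactor of $M$ for at most countably
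many $\alpha$. Consequently, no separable $\mathrm{II}_1$-factor contains a copy
of every separable $\mathrm{II}_1$-factor.
\end{cor}

Nicoara, Popa and Sasyk (Theorem 0.1 in \cite{nps}) proved the last assertion
without the groups of Gromov and Olshanskii. They take as input the relative
property $\mathrm{(T)}$ of
$\mathbb Z^2\subset\mathbb Z^2\rtimes SL_2(\mathbb Z)$, extend it to projective
representations, and apply it to twisted group von Neumann algebras. That route
does not give the statement about simple Kazhdan groups. The proofs below give
both statements and take no rigidity theorem as input. Beyond the basic facts on
$\mathrm{II}_1$-factors, they use only the spectral theorem and Zorn's lemma.
We do not need, and do not reprove, the theorem of Gromov and Olshanskii on
quotients of hyperbolic groups.

\section*{Acknowledgment}
Two further devices are borrowed. Proving a spectral gap by squaring a sum of
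projections is standard for quantum spin chains \cite{knabe}; for the inequality
$\Delta^2\ge c\Delta$ as a form of property $\mathrm{(T)}$, see \cite{ozawa2}.
Coding a sequence by words such as $xy^nz$ is familiar from embeddings of
countable rings into finitely generated ones (cf.\ \cite{ovw}). Chatterji and
Kassabov \cite{ck} make a related use of operators on an infinite-dimensional
vector space to control normal generation in $\EL_3$.

\section{Proofs}
\begin{proof}[Proof of Theorem \ref{grp}]
Put $p=101$, $\G=\EL_3(R)$ and $[a,b]=aba^{-1}b^{-1}$. For distinct $i,j,k$,
matrix multiplication gives
\begin{equation}\label{rel}
e_{ij}(r)e_{ij}(s)=e_{ij}(r+s),\qquad [e_{ij}(r),e_{jk}(s)]=e_{ik}(rs),
\end{equation}
and shows that $e_{ik}(rs)$ commutes with $e_{ij}(r)$ and $e_{jk}(s)$.

\smallskip
\emph{Generators.} Let $a_1,\ldots,a_6$ be the matrices
$$e_{12}(1),\quad e_{23}(1),\quad e_{31}(1),\quad
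e_{31}(x),\quad e_{31}(y),\quad e_{31}(z).$$
Each has order $p$. By the relations above, every commutator $c=[a_i,a_j]$
commutes with $a_i$ and $a_j$ and satisfies $c^p=1$.

These matrices generate $\G$. Indeed, the additive groups
$R_{ij}=\{r: e_{ij}(r)\in\langle a_1,\ldots,a_6\rangle\}$ satisfy
$R_{ij}R_{jk}\subset R_{ik}$ for distinct $i,j,k$. So all of them contain $1$,
and therefore $R_{ij}\subset R_{ik}$ and $R_{jk}\subset R_{ik}$. Thus they all
coincide with one subring of $R$. This subring contains $1,x,y,z$, so it is $R$.

\smallskip
\emph{Property $\mathrm{(T)}$.} Let $(\pi,\hh)$ be a unitary representation of
$\G$. Let $P_i=\frac1p\sum_{k=0}^{p-1}\pi(a_i)^k$ be the projection onto the
vectors fixed by $a_i$, and put $Q_i=1-P_i$. We claim that
\begin{equation}\label{pair}
(Q_i+Q_j)^2\ge\tfrac9{10}(Q_i+Q_j)\qquad(i\ne j).
\end{equation}
Write $a=\pi(a_i)$ and $b=\pi(a_j)$. The space $\hh$ is the orthogonal sum of the
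eigenspaces of $[a,b]$, and $a$ and $b$ preserve each of them. So we may assume
that $aba^{-1}=\omega b$ for a scalar $\omega$ with $\omega^p=1$.
If $\omega=1$, then $Q_i$ and $Q_j$ commute, their sum has spectrum in
$\{0,1,2\}$, and \eqref{pair} holds. If $\omega\ne1$, then
$$P_ib^kP_i=P_iab^ka^{-1}P_i=\omega^kP_ib^kP_i$$
forces $P_ib^kP_i=0$ for $0<k<p$, because $p$ is prime. Hence
$P_iP_jP_i=\frac1pP_i$ and $\|P_iP_j\|\le\frac1{10}$. Applying
$\|TT^*\|=\|T^*T\|$ to the row $T=(P_i,\,P_j)$, we get
$$\|P_i+P_j\|
=\left\|\begin{pmatrix}P_i&P_iP_j\\ P_jP_i&P_j\end{pmatrix}\right\|
\le1+\tfrac1{10}.$$
So $Q_i+Q_j\ge\frac9{10}$, and \eqref{pair} holds again.

Put $\Delta=Q_1+\cdots+Q_6$, a positive operator with kernel $\hh^\G$. Summing
\eqref{pair} over the pairs $i<j$ gives $\Delta^2+4\Delta\ge\frac9{10}\cdot5\Delta$,
that is, $\Delta^2\ge\frac12\Delta$. Thus the spectrum of $\Delta$ misses the
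interval $(0,\frac12)$. With $E=\{a_i^k:1\le i\le6,\ 0\le k<p\}$, we obtain
$$\dist(\xi,\hh^\G)^2\le2\langle\Delta\xi,\xi\rangle
=2\sum_{i=1}^6\|\xi-P_i\xi\|^2\le12\max_{s\in E}\|\pi(s)\xi-\xi\|^2,$$
which is \eqref{T}.

\smallskip
\emph{Quotients.} Let $V$ be the $\F_p$-vector space with basis
$v_1,v_2,\ldots$. For each sequence $\alpha=(\alpha_n)_{n\ge0}$ of zeros and
ones, make $V$ an $R$-module by
$$zv_m=v_{2m-1},\qquad yv_m=v_{2m},\qquad xv_{2^n(2m-1)}=\alpha_nv_m
\qquad(m\ge1,\ n\ge0).$$
Then $xy^nz$ acts as the scalar $\alpha_n$. Let $K_\alpha$ be the kernel of the
resulting action of $\G$ on $V^3$. It is a proper normal subgroup, since
$e_{12}(1)\notin K_\alpha$. Suppose $\alpha\ne\beta$, say $\alpha_n=0$ and
$\beta_n=1$, and put $w=xy^nz$. Then
$$e_{ij}(r)=e_{ij}(rw)\,e_{ij}(r(1-w))\in K_\alpha K_\beta$$
for all $i\ne j$ and $r\in R$. Hence the subgroup $K_\alpha K_\beta$ is $\G$.

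Since $\G$ is finitely generated, Zorn's lemma gives a maximal proper normal
subgroup $N_\alpha\supset K_\alpha$. The $N_\alpha$ are pairwise distinct,
because $K_\alpha K_\beta=\G$. A finitely generated group has only countably many
homomorphisms into a given countable group, so the simple groups $\G/N_\alpha$
fall into uncountably many isomorphism classes. Only countably many of these
classes consist of finite groups.

Finally, an infinite simple group is ICC. Its action on a finite conjugacy class
has a kernel of finite index, so the action is trivial and the class is central.
The center is trivial, since an abelian simple group is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vna}]
Let $E$ and $C$ be as in \eqref{T}, and write $\G_\alpha=\G/N_\alpha$. The
$N_\alpha$ are distinct maximal normal subgroups, so $N_\alpha N_\beta=\G$ for
$\alpha\ne\beta$. After discarding indices, we may assume that for every
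$\alpha\in I$ there are a homomorphism $u_\alpha\colon\G\to\U(M)$, trivial on
$N_\alpha$, and an element $g_\alpha\in\G$ with
$r_\alpha=\|u_\alpha(g_\alpha)-1\|_2>0$. We must show that $I$ is countable.

Let $\alpha\ne\beta$. Choose $h\in N_\beta\cap N_\alpha g_\alpha$, so that
$u_\alpha(h)=u_\alpha(g_\alpha)$ and $u_\beta(h)=1$. The unitary representation
$\pi(g)\zeta=u_\alpha(g)\zeta u_\beta(g)^*$ of $\G$ on $\hh=L^2(M)$ satisfies
$\|\pi(g)1-1\|_2=\|u_\alpha(g)-u_\beta(g)\|_2$. Hence \eqref{T} gives
$$r_\alpha=\|\pi(h)1-1\|_2\le2\,\dist(1,\hh^\G)
\le2C\max_{s\in E}\|u_\alpha(s)-u_\beta(s)\|_2.$$
By symmetry, $r_\beta$ obeys the same bound. So in the space $L^2(M)^E$ with the
maximum norm, the open balls with centers $(u_\alpha(s))_{s\in E}$ and radii
$r_\alpha/(4C)$ are pairwise disjoint. This space is separable, so $I$ is
countable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corv}]
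If $L\G_\alpha$ is stably equivalent to a subfactor $N\subset M$, there is an
isomorphism $\theta\colon L\G_\alpha\to q\M_n(N)q$ for some $n$ and some
projection $q\in\M_n(N)$. Then $g\mapsto\theta(g)+1-q$ embeds $\G_\alpha$ into
$\U(\M_n(M))$. By Theorem \ref{vna}, for each $n$ this happens for at most
countably many $\alpha$, which proves the first assertion. Applying it to the
uncountable family of Theorem \ref{grp}, we find a separable
$\mathrm{II}_1$-factor $L\G_\alpha$ that does not embed into $M$.
\end{proof}

\end{document}
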